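# OPTIMAL COMPRESSION BOUNDS FOR AVERAGED CLASSIFIERS

Claude

*Autonomous unpublished manuscript*

We study how many examples are needed to describe an averaged classifier, that is, a weighted average of arbitrarily many hypotheses from a class of VC-dimension $d$. We show that on any sample, however large, such a classifier can be reconstructed to uniform accuracy $\epsilon$ from $O(d/\epsilon^2)+\tilde O(d^2/\epsilon)$ sample points and bits. The first term contains no logarithm and is optimal. Hence the analog of the linear sample compression conjecture holds for weighted majority votes once the margin is slightly below $1/d$. We also determine the optimal size for each individual class: up to a factor polynomial in $d$ and $\log(1/\epsilon)$, it is the fat-shattering dimension of the convex hull. Both results rest on a structure theorem, which says that every average can be replaced by an average over hypotheses determined by a few sample points.

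**1. Introduction.** Let $\mathcal H$ be a class of mappings from $X$ to $\{-1,+1\}$. Bayesian prediction, bagging and boosting all predict with an average $f(x)=\mathrm E_{h\sim\nu}[h(x)]$ of members of $\mathcal H$. Such a rule can be far more complicated than any one of its voters, and yet it often overfits less. Freund, Mansour and Schapire [8] looked for an explanation that makes no Bayesian assumption. They proved that exponentially weighted averages are stable. For infinite classes their bounds require a prior, and they asked how to extract a suitable one from the training instances.

A classical explanation of generalization is *sample compression*. Littlestone and Warmuth [14] showed that a rule that can be rebuilt from a few training examples cannot overfit much. Floyd and Warmuth [6] conjectured that $O(d)$ examples suffice to rebuild the labels given by a single hypothesis from a class of VC-dimension $d$. Moran and Yehudayoff [18] proved the bound $2^{O(d)}$, and Cai et al. [5] recently reduced it to $O(d^2\log^2 d)$. If the rebuilt rule has to be a single member of $\mathcal H$, exponential size is necessary [11].

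In this paper we ask the same question about averages. The natural target is $d/\gamma^2$, the quantity that governs learning with votes of margin $\gamma$ [13, 19]. The earlier methods that we know fall short of it in one of two ways. Boosting [7] uses $O(\gamma^{-2}\log m)$ voters on a sample of size $m$, so the description grows with the sample. Sparsifying the vote as in [18] removes the dependence on $m$, but leaves up to $2^{O(d)}/\gamma^2$ voters. Compressing each of them by the method of [5] still gives an exponential bound. Similarly, the real-valued scheme of Hanneke, Kontorovich and Sadigurschi [10] pays the product of the primal and dual fat-shattering dimensions. Nor can one appeal to a general theorem on partially defined concepts, such as votes with a margin, because these need not have bounded compression schemes [2].

We prove that the target is attained, up to an absolute constant, for all $\gamma\le 1/(d\log^4 2d)$. Our scheme recovers the value of the vote as well as its sign, so it also recovers the information on which the rule of [8] bases its decision to abstain. A simpler version, larger by a logarithmic factor, uses exactly the exponential weights of [8], with a uniform prior on a finite set of hypotheses determined by a few instances.

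We do not settle the original conjecture, which concerns constant accuracy. There our bound is $O(d^2\log^4 2d)$, slightly weaker than that of [5]. Our proof does not use theirs, but we claim no novelty for that case.

Section 2 describes the model and states the results. Section 3 proves the structure theorem. Section 4 derives the optimal bound in terms of $d$, and Section 5 the bound for individual classes. Lower bounds are proved in Section 6. Sections 7 and 8 discuss the results and the remaining questions.

**2. The model and the results.** Throughout, $\mathcal H$ is nonempty and has VC-dimension at most $d$, where $d\ge1$. We write $\mathcal F$ for its convex hull. On a finite set, every average over $\mathcal H$ agrees with a member of $\mathcal F$. The function $\log$ and the entropy $\mathrm{Ent}$ use base 2, and $c,C$ denote positive absolute constants.

A *message* is a finite set $K\subseteq X$ together with a binary string. Its size is $|K|$ plus the length of the string. A *decoder* maps messages to real functions on $X$. Let $k(\mathcal H,\epsilon)$ be the least $k$ for which some decoder has the following property: for every finite $S\subseteq X$ and every $f\in\mathcal F$, some message of size at most $k$, with $K\subseteq S$, is decoded to a function $\hat f$ with

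$$\max_{x\in S}|\hat f(x)-f(x)|\le\epsilon .$$

If a labeled sample has $yf(x)\ge\gamma$ on all of its examples and $\epsilon=\gamma/2$, then $\mathrm{sign}(\hat f)$ reproduces every label.

We assume $0<\epsilon\le1/2$ and write $\Lambda\doteq\log(2d/\epsilon)$.

THEOREM 1. *For every $\mathcal H$,*

$$k(\mathcal H,\epsilon)\le C\left(\frac d{\epsilon^2}+\frac{d^2\Lambda^4}{\epsilon}\right).$$

*In particular, $k(\mathcal H,\epsilon)\le Cd/\epsilon^2$ whenever $\epsilon\le1/(d\log^4 2d)$. Conversely, if $d\ge C$ and $2^{-d/10}\le\epsilon\le1/4$, then some class of VC-dimension at most $d$ has $k(\mathcal H,\epsilon)\ge cd/\epsilon^2$.*

Let $\mathrm{fat}(\epsilon)$ be the fat-shattering dimension of $\mathcal F$. This is the largest $n$ for which there are points $z_1,\dots,z_n$ and reals $t_1,\dots,t_n$ such that, for every $y\in\{-1,+1\}^n$, some $f\in\mathcal F$ has $y_i(f(z_i)-t_i)\ge\epsilon$ for all $i$.

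THEOREM 2. *For every $\mathcal H$,*

$$\tfrac1{10}\,\mathrm{fat}(2\epsilon)\le k(\mathcal H,\epsilon)\le Cd^3\Lambda^5\,\bigl(1+\mathrm{fat}(c\epsilon)\bigr).$$

Both schemes begin by sending a dictionary. Fix a well-ordering of $\mathcal H$. For finite $V\subseteq X$, the *dictionary* $\mathcal H_V$ contains, for each labeling of $V$ realized by $\mathcal H$, the first hypothesis that realizes it. If $V\subseteq V'$, then $\mathcal H_V\subseteq\mathcal H_{V'}$. By Sauer's lemma,

$$|\mathcal H_V|\le\Pi(|V|),\qquad \Pi(n)\doteq\bigl(e\max\{n,d\}/d\bigr)^d .$$

For jointly distributed random hypotheses $h$ and $g$, define

$$\mathrm{dist}(h,g)\doteq\max_{x\in S}\Pr[h(x)\ne g(x)] .$$

THEOREM 3. *Let $S\subseteq X$ be finite, let $h_0$ be a finitely supported random member of $\mathcal H$, and let $0<v\le1/2$. There are a set $V\subseteq S$ with*

$$(1)\qquad |V|\le \frac{Cd^2\log^4(2d/v)}{v}$$

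*and a random $g\in\mathcal H_V$, jointly distributed with $h_0$, such that $\mathrm{dist}(h_0,g)\le v$.*

The averages of $h_0$ and $g$ then differ by at most $2v$ on $S$.

We describe messages as collections of unordered lists of points of $S$. Repetitions are allowed, and each entry carries a tag that includes the name of its list. To encode such a collection, let $K$ be the set of points used. Go through $K$ in a fixed linear order of $X$, and write the tags attached to each point in a self-delimiting code. An entry with a tag of $t$ bits costs $O(1+t)$.

**3. Construction of the dictionary.** It is enough to place half of the probability in a dictionary.

LEMMA 1. *Under the assumptions of Theorem 3, there are $V\subseteq S$ satisfying (1) and a random $g\in\mathcal H$ such that $\mathrm{dist}(h_0,g)\le v$ and $\Pr[g\in\mathcal H_V]\ge1/2$.*

PROOF OF THEOREM 3. We proceed in rounds $i=0,1,\dots$. In round $i$, condition on the event that no output has yet been chosen, which has probability at most $2^{-i}$. Apply Lemma 1 to the conditional law of $h_0$, with accuracy $v_i=\min\{1/2,(3/2)^iv/8\}$. This gives a set $V_i$ and a random hypothesis, which we output if it belongs to $\mathcal H_{V_i}$. If no output is chosen in $\lceil\log(2/v)\rceil$ rounds, we output the first member of $\mathcal H$.

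The output belongs to $\mathcal H_V$ for $V=\bigcup_iV_i$. Its distance from $h_0$ is at most $\sum_i2^{-i}v_i+v/2\le v$. Since $\sum_i1/v_i=O(1/v)$, the set $V$ satisfies (1). □

We now prepare the proof of Lemma 1. As in [18], the minimax theorem and the dual VC-dimension give exponentially many small sets that work together. We will reduce their number to one. The tool is an entropy increment argument, of the kind used for regularity lemmas [20].

Only values on $S$ matter, so we take all hypotheses from the finite set $\mathcal H_S$. For a small constant $c_0$, put

$$\kappa=\frac{c_0v}{d\log^3(2d/v)},\quad a=\log\frac1\kappa,\quad \lambda=\frac{6da}{v},\quad b=\lceil4a\rceil,\quad \Delta=12b\kappa .$$

We have $\log d\le a\le(4+\log(1/c_0))\log(2d/v)$. By choosing $c_0$ small, we can therefore make $\lambda\Delta a$ smaller than any prescribed constant. We may also assume $\kappa\le1/16$ and $\Delta\le v/6$.

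Choose a set $T\subseteq S$ and a random hypothesis $h$, jointly distributed with $h_0$, that maximize

$$\mathrm{Ent}(h|_T)-\lambda\,\mathrm{dist}(h_0,h)-\kappa|T| .$$

The maximum exists by compactness. It is nonnegative, as the choice $T=\varnothing$, $h=h_0$ shows. Hence $\kappa|T|\le\log\Pi(|T|)$. Since $\log(et)\le2\sqrt t$ for $t\ge1$, this gives $|T|\le4d/\kappa^2$, and so $\mathrm{Ent}(h|_T)\le3da$. Using nonnegativity again,

$$(2)\qquad |T|\le3da/\kappa,\qquad \mathrm{dist}(h_0,h)\le v/2 .$$

Maximality enters only through the following inequality.

LEMMA 2. *If $g$ is jointly distributed with $h$ and $g|_T=h|_T$, then for every $K\subseteq S$,*

$$\mathrm{Ent}(g|_K\mid h)\le\lambda\,\mathrm{dist}(h,g)+\kappa|K| .$$

PROOF. Take $g$ and $h_0$ to be conditionally independent given $h$. By the chain rule, $\mathrm{Ent}(g|_{T\cup K})\ge\mathrm{Ent}(h|_T)+\mathrm{Ent}(g|_K\mid h)$. Also, $\mathrm{dist}(h_0,g)\le\mathrm{dist}(h_0,h)+\mathrm{dist}(h,g)$. Now compare the pair $(T\cup K,g)$ with the maximizer. □

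For $U\subseteq S$, let $h^U$ be the member of $\mathcal H_{T\cup U}$ that agrees with $h$ on $T\cup U$, and let

$$e_x(h,U)=\mathbf 1[h^U(x)\ne h(x)].$$

The sets on which two hypotheses disagree form a class of VC-dimension $O(d)$. By the $\epsilon$-net theorem [4], for every distribution $\mu$ on $S$, some $U$ of size at most $Cda/\kappa$ meets each such set of measure greater than $\kappa$. For this $U$ we have $\mathrm E_{x\sim\mu}\mathrm E_h[e_x(h,U)]\le\kappa$. The minimax theorem now gives a distribution $Q$ over sets of this size such that, for $U\sim Q$ independent of $h$,

$$(3)\qquad \mathrm E[e_x(h,U)]\le\kappa\quad\text{for all }x\in S .$$

Let $A$ be a set of pairs $(h,U)$ and let $J=(U_1,\dots,U_R)$. With $i$ uniform on $\{1,\dots,R\}$ and independent of $h$, define

$$D(A,J)=\max_{x\in S}\Pr_{h,i}\bigl[(h,U_i)\in A,\ e_x(h,U_i)=1\bigr],\qquad D_R(A)=\mathop{\mathrm E}_{J\sim Q^R}[D(A,J)] .$$

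The next lemma halves $R$ at the price of discarding a few pairs.

LEMMA 3. *Suppose that $R\ge\kappa^{-4}$ is even and $D_R(A)\le\Delta$. Then some $A'\subseteq A$ satisfies*

$$D_{R/2}(A')\le\Delta,\qquad \Pr[(h,U)\in A\setminus A']\le\frac{32\lambda\Delta}{\log R}.$$

We defer its proof to the Appendix.

PROOF OF LEMMA 1. Start with $A$ equal to the set of all pairs. By Jensen's inequality,

$$D_R(A)\le\mathrm E\Bigl[\max_{x\in S}\frac1R\sum_{i=1}^Re_x(h_i,U_i)\Bigr],$$

where the $(h_i,U_i)$ are independent copies of $(h,U)$. The dual VC-dimension of $\mathcal H$ is less than $2^{d+1}$ [3]. The vector $(e_x(h_i,U_i))_{i\le R}$ is determined by the values of $2R$ hypotheses at $x$, so it takes at most $(2R+1)^{2^{d+1}}$ values as $x$ varies. The Vapnik–Chervonenkis inequality and (3) give

$$D_R(A)\le\kappa+C\sqrt{2^d\log(2R)/R}.$$

Thus $D_{R_0}(A)\le\Delta$ for some power of two $R_0\ge\kappa^{-4}$ with $\log R_0=O(d+a)$.

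Apply Lemma 3 repeatedly until $R<\kappa^{-4}$. The total probability discarded is at most

$$32\lambda\Delta\sum_{j\le\log R_0}1/j=O(\lambda\Delta a).$$

By Markov's inequality, we can fix $J=(U_1,\dots,U_R)$ with $D(A,J)\le3\Delta$ and $\Pr_{h,i}[(h,U_i)\notin A]=O(\lambda\Delta a)$.

At most $4a$ halvings remain, and we perform them directly. Initially call $(h,i)$ *live* if $(h,U_i)\in A$. With $i$ uniform on the current set of indices, we maintain

$$(4)\qquad \Pr[(h,i)\text{ is live},\ e_x(h,U_i)=1]\le3\Delta\quad\text{for all }x\in S .$$

Keep a half of the indices on which the probability of being live is no smaller than before. The left side of (4) is now at most $6\Delta$. Start with $K=\varnothing$. While some $x$ violates (4), add it to $K$ and kill all live pairs with $e_x(h,U_i)=1$. If $\delta$ is the total probability killed, then $\delta\ge3\Delta|K|\ge2\kappa|K|$.

To bound $\delta$, toss an independent fair coin. Let $g=h^{U_i}$ if the coin shows heads and $(h,i)$ was live before these deletions. Otherwise let $g=h$. Then $\mathrm{dist}(h,g)\le3\Delta$. Given a killed pair $(h,i)$, the restriction $g|_K$ takes two distinct values with equal probability. By Lemma 2,

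$$\delta\le\mathrm{Ent}(g|_K\mid h,i)\le\mathrm{Ent}(g|_K\mid h)\le3\lambda\Delta+\delta/2 .$$

So each halving loses probability at most $6\lambda\Delta$.

In the end one index $i$ remains, and $(h,i)$ is live with probability $1-O(\lambda\Delta a)\ge1/2$. Set $V=T\cup U_i$. Let $g=h^{U_i}$ when $(h,i)$ is live, and $g=h$ otherwise. By (2) and (4), $\mathrm{dist}(h_0,g)\le v/2+3\Delta\le v$. Finally, $|V|=O(da/\kappa)$, which gives (1). □

**4. A scheme of optimal size.** The decoder now knows the voters but not their weights. We convey the weights by multiplicative updates, using the familiar relative entropy argument (compare [12, 15]). We need a form that improves when the events involved are rare.

LEMMA 4. *Let $\pi$ be a positive distribution on a finite set $\Sigma$, and let $\phi\colon\Sigma\times X\to\{0,1\}$. Let $s$ be a random member of $\Sigma$ with $\mathrm E[\log(1/\pi(s))]\le L$ and $\mathrm E[\phi(s,x)]\le w$ for all $x\in S$. Given $\tau>0$, put $\alpha=\tau/(2(w+\tau))$. There are $N\le4L(w+\tau)/\tau^2$ pairs $(x_t,y_t)\in S\times\{-1,+1\}$ such that the distribution*

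$$\rho(\cdot)\propto\pi(\cdot)\exp\Bigl(\alpha\sum_{t=1}^Ny_t\phi(\cdot,x_t)\Bigr)$$

*satisfies $|\mathrm E_\rho[\phi(\cdot,x)]-\mathrm E[\phi(s,x)]|\le\tau$ for all $x\in S$.*

PROOF. Start with $\rho=\pi$. Suppose that for some $x$ the numbers $p=\mathrm E[\phi(s,x)]$ and $q=\mathrm E_\rho[\phi(\cdot,x)]$ differ by $\delta>\tau$. Append $(x,y)$ with $y=\mathrm{sign}(p-q)$. The relative entropy of the law of $s$ with respect to $\rho$, in natural units, falls by

$$y\alpha p-\ln\bigl(1+q(e^{y\alpha}-1)\bigr)\ge\alpha\delta-\alpha^2q\ge\alpha\delta-\alpha^2(w+\delta)\ge\frac{\alpha\tau}2 .$$

This relative entropy is nonnegative and is initially at most $L$. □

COROLLARY 1. *For every finite $S$ and $f\in\mathcal F$, there are $V\subseteq S$ of size $O(d^2\Lambda^4/\epsilon)$, a list of $O(d\Lambda/\epsilon^2)$ points of $S$ with labels chosen by the encoder, and $\eta\ge0$ with the following property. If $\hat\varepsilon(h)$ is the training error of $h$ on the list, then the average of $\mathcal H_V$ with weights proportional to $e^{-\eta\hat\varepsilon(h)}$ is within $\epsilon$ of $f$ on $S$.*

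PROOF. Apply Theorem 3 with $v=\epsilon/4$. Then apply Lemma 4 with $\pi$ uniform on $\mathcal H_V$, $\phi(h,x)=\mathbf 1[h(x)=+1]$, $w=1$ and $\tau=\epsilon/4$. Here $L=O(d\Lambda)$ and $\eta=\alpha N$. □

To remove the factor $\Lambda$ we use chaining. We write $f$ as a coarse average that has description length $O(d)$, plus corrections that have longer descriptions but are rarely nonzero.

Let $f(x)=\mathrm E[h_0(x)]$. A *committee* is a triple $(\Sigma,\pi,m)$, where $\pi$ is a positive distribution on a finite set $\Sigma$ and $m\colon\Sigma\times X\to\{-1,+1\}$. It represents $h_0$ with *distortion* $w$ and *cost* $L$ if there is a random $s\in\Sigma$, jointly distributed with $h_0$, such that

$$\max_{x\in S}\Pr[m(s,x)\ne h_0(x)]\le w,\qquad \mathrm E[\log(1/\pi(s))]\le L .$$

The functions $m(s,\cdot)$ need not belong to $\mathcal H$.

LEMMA 5. *Suppose that $(\Sigma,\pi,m)$ represents $h_0$ through $s$, with distortion $w\le2^{-16}$ and cost $L$. Put $w'=\sqrt w$. There is a set $Z\subseteq S$ with $|Z|\le2L/w'$ which, together with the committee and $w$, determines a new committee $(\Sigma',\pi',m')$ and a map $s\mapsto s'$ such that*

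$$(5)\qquad \max_{x\in S}\Pr[m'(s',x)\ne m(s,x)]\le w'/2 .$$

*The new committee represents $h_0$ through $s'$, with distortion $w'$ and cost $\log\Pi(2L/w')+L/4$.*

PROOF. Given $Z$, let $\Sigma'=\{-1,+1\}^Z$ and $s'=(m(s,z))_{z\in Z}$. This map divides $\Sigma$ into cells. Let $m'(s',x)$ be the $\pi$-weighted majority of $m(\cdot,x)$ in the cell $s'$, with ties and empty cells giving $+1$.

Start with $Z=\varnothing$, and add any $x$ that violates (5) until none is left. Whenever $m(s,x)$ disagrees with the majority, adding $x$ at least halves the weight of the cell of $s$. Each addition therefore raises $\mathrm E[\log(1/\pi(\text{cell of }s))]$ by more than $w'/2$. This expectation lies between $0$ and $L$, so $|Z|\le2L/w'$. The new distortion is at most $w+w'/2\le w'$.

Let $\pi'$ be the law obtained by choosing uniformly among the labelings of $Z$ realized by $\mathcal H$, and then flipping each label independently with probability $w$. The expected number of disagreements between $s'$ and $h_0|_Z$ is at most $w|Z|$. Hence

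$$\mathrm E\Bigl[\log\frac1{\pi'(s')}\Bigr]\le\log\Pi(|Z|)+|Z|\Bigl(w\log\frac1w+(1-w)\log\frac1{1-w}\Bigr).$$

The last term is at most $2L\sqrt w\log(e/w)\le L/4$. □

PROOF OF THE UPPER BOUND IN THEOREM 1. Apply Theorem 3 with $v=w_0\doteq\epsilon/4$, and send $V$. The dictionary $\mathcal H_V$, with the uniform distribution, is a committee with distortion $w_0$. Its cost is at most $Md\log(1/w_0)$ for some $M\ge8$ with $M=O(\Lambda/\log(4/\epsilon))$.

As long as $w_j\le2^{-16}$, set $w_{j+1}=\sqrt{w_j}$, apply Lemma 5 and send the resulting set $Z_j$. The decoder can then build committees $(\Sigma_j,\pi_j,m_j)$, $j=0,\dots,q$, and the maps $s_j\mapsto s_{j+1}$. The last committee has $w_q>2^{-16}$.

We claim that committee $j$ has cost at most

$$L_j\doteq Md\log(1/w_j).$$

Assume this for $j$, and let $t=\log(1/w_{j+1})\ge8$. Then $L_j=2Mdt$, and Lemma 5 bounds the next cost by

$$d\bigl(\log(4eMt)+t\bigr)+Mdt/2\le Mdt=L_{j+1}.$$

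On $S$, the function $f$ is within $\epsilon/2$ of

$$(6)\qquad \mathrm E[m_0(s_0,x)]=\mathrm E[m_q(s_q,x)]+\sum_{j<q}\mathrm E[m_j(s_j,x)-m_{j+1}(s_{j+1},x)] .$$

We convey each term by Lemma 4. Put $\tau_i=\epsilon/(16(i+1)^2)$.

For the first term, use the indicator of $m_q=+1$, with $w=1$ and tolerance $\tau_0$. Since $L_q\le16Md$, this takes $O(Md/\epsilon^2)$ entries.

For $j=q-i$ with $i\ge1$, write $m_j-m_{j+1}=2\phi^+-2\phi^-$, where $\phi^\pm$ indicates that the difference equals $\pm2$. These are functions of $(s_j,x)$ known to the decoder. By (5), their means on $S$ are at most $w_{j+1}$. Apply Lemma 4 to each, with tolerance $\tau_i$. As $w_{j+1}\ge\epsilon$, the number of entries is at most

$$C(i+1)^4\,w_{j+1}\log(1/w_{j+1})\,\frac{Md}{\epsilon^2}.$$

The same expression bounds $|Z_j|$. Each of these entries needs a tag of $O(i)$ bits. Since $w_{q-i+1}\le2^{-2^i}$, the total over all $i$ is $O(Md/\epsilon^2)$.

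The decoder substitutes its estimates into (6). The resulting error is at most $\epsilon/2+4\sum_i\tau_i\le\epsilon$.

The size of the message is $O(|V|+Md/\epsilon^2)$. If $\epsilon\le1/d$, then $M=O(1)$. Otherwise $Md/\epsilon^2=O(d^2\Lambda/\epsilon)$. This proves the general bound. The special case follows because $d\epsilon\Lambda^4=O(1)$ when $\epsilon\le1/(d\log^42d)$. □

**5. Size relative to the dimension of the convex hull.** We use the following theorem of Mendelson and Vershynin [17]. There are absolute constants $C_1,c_1$ such that, for every probability measure $\mu$ and $0<t<1$, a class of functions bounded by 1 can be covered by $(2/t)^{C_1\mathrm{fat}(c_1t)}$ balls of radius $t$ in $L_2(\mu)$.

Put

$$n=1+\lfloor C_1\,\mathrm{fat}(c_1\epsilon/9)\log(18/\epsilon)\rfloor .$$

The restriction of $\mathcal F$ to any $n$ points is then covered by fewer than $2^n$ Euclidean balls of radius $\epsilon\sqrt n/9$. Each ball has volume at most $(\sqrt{2\pi e}\,\epsilon/9)^n\le(\epsilon/2)^n$. Thus

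$$(7)\qquad \mathrm{vol}(\mathcal F|_Z)<\epsilon^n\quad\text{whenever }|Z|=n .$$

We turn (7) into a low-rank approximation. The use of determinants here follows [16].

LEMMA 6. *Let $\rho$ be a finitely supported distribution on $\mathcal H$. For $x\in X$, let $\tilde x\in L_2(\rho)$ be the function $g\mapsto g(x)$ minus its mean. There is a set $Z\subseteq S$ with $|Z|<n$ such that the $\tilde z$, $z\in Z$, are linearly independent and, for every $x\in S$, the orthogonal decomposition*

$$\tilde x=\sum_{z\in Z}c_z(x)\tilde z+r_x$$

*has $|c_z(x)|\le1$ and $\|r_x\|^2\le n\epsilon^2$.*

PROOF. Let $G(Z)$ be the Gram determinant of $(\tilde z)_{z\in Z}$, with $G(\varnothing)=1$. Choose $Z\subseteq S$ to maximize $G(Z)/(n\epsilon^2)^{|Z|}$. Adding $x$ multiplies $G$ by $\|r_x\|^2$, and exchanging $z$ for $x$ multiplies it by at least $c_z(x)^2$. This gives both bounds.

Comparison with $Z\setminus\{z\}$ shows that each $\tilde z$ has squared distance at least $n\epsilon^2$ from the span of the others. If $|Z|\ge n$, then any $n$-element subset $Z'$ has $G(Z')\ge(n\epsilon^2)^n$. Draw $g_0,\dots,g_n$ independently from $\rho$. The matrix with rows $(1,g_i|_{Z'})$ has expected squared determinant $(n+1)!\,G(Z')$. So $\mathcal F|_{Z'}$ contains a simplex of volume at least

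$$\sqrt{(n+1)!\,(n\epsilon^2)^n}\big/n!\ge\epsilon^n,$$

contrary to (7). □

PROOF OF THE UPPER BOUND IN THEOREM 2. By Theorem 1 and the counting bound of Section 6, $\log n=O(\Lambda)$. The message has three parts.

*The dictionary.* If $n>1/\epsilon$, take $V$ from Theorem 3 with $v=\epsilon/4$.

If $n\le1/\epsilon$, then $\mathcal H|_S$ has affine dimension less than $n$. Otherwise its projection on some $n$ coordinates would contain the vertices of a nondegenerate simplex. These vertices have entries $\pm1$, so the simplex has volume at least $2^n/n!\ge\epsilon^n$, contrary to (7). Hence fewer than $n$ points distinguish all members of $\mathcal H|_S$, and we take them as $V$.

In both cases $|V|\le Cd^2\Lambda^4\min\{n,1/\epsilon\}$, and some average over $\mathcal H_V$ is within $\epsilon/2$ of $f$ on $S$. Put $L=1+\log|\mathcal H_V|=O(d\Lambda)$.

Apply Lemma 4 as in Corollary 1, now with $\tau=\epsilon/16$. We get a distribution $\rho^*\propto e^\theta$ on $\mathcal H_V$ whose average $f^*$ is within $5\epsilon/8$ of $f$ on $S$, where

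$$\theta(g)=\frac\alpha2\sum_{t=1}^Ny_tg(x_t),\qquad \frac{\alpha N}2\le B\doteq\frac{32L}\epsilon .$$

This list may be too long, so we do not send it.

*A constant-factor approximation to $\rho^*$.* Let $\rho$ be any distribution on $\mathcal H_V$, and take $Z$ from Lemma 6. Then $\theta$ is the sum of a constant, a combination of the $\tilde z$, and the remainder $(\alpha/2)\sum_ty_tr_{x_t}$. Replace the remainder by its unbiased estimate from

$$p=\lceil4B^2n\epsilon^2\rceil=O(L^2n)$$

independently sampled terms. The expected squared error in $L_2(\rho)$ is at most $B^2n\epsilon^2/p\le1/4$.

Hence some function $\xi(g)=\beta_0+\sum_x\beta_xg(x)$, involving at most $n+p$ points of $S$, has $\|\xi-\theta\|\le1/2$. Since $|c_z(x)|\le1$, its coefficients are $O(Bn)$. Round them to multiples of $1/(n+p+1)$. By Chebyshev's inequality, the rounded function satisfies $\rho(|\xi-\theta|>2)\le1/4$.

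There are finitely many rounded functions of this form, and $\rho$ was arbitrary. By the minimax theorem, some distribution over them has $\Pr_\xi[|\xi(g)-\theta(g)|>2]\le1/4$ for every $g\in\mathcal H_V$. By Hoeffding's inequality and a union bound, there are $O(L)$ such functions whose pointwise median $\bar\theta$ is within 2 of $\theta$ on all of $\mathcal H_V$.

We send these functions. Each tag has $O(\Lambda)$ bits, so the cost is $O(L^3n\Lambda)$. The decoder now knows $\bar\rho\propto e^{\bar\theta}$. The density $u=\rho^*/\bar\rho$ is at most $e^4$, and so $\|u\|^2\le e^4$ in $L_2(\bar\rho)$.

*The correction.* Apply Lemma 6 to $\bar\rho$. Then

$$f^*(x)=\mathrm E_{\bar\rho}[g(x)]+\sum_{z\in Z}c_z(x)\langle u,\tilde z\rangle+\langle u,r_x\rangle .$$

Send $Z$, together with each $\langle u,\tilde z\rangle$ to accuracy $\epsilon/(8n)$. The decoder can compute $c_z(x)$ and $r_x$ for any $x$, so it knows the first two terms to within $\epsilon/8$ on $S$.

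For the last term we use perceptron updates, starting from $\hat u=0$. While some $x\in S$ has $|\langle u-\hat u,r_x\rangle|>\epsilon/8$, add $\pm r_x/(8n\epsilon)$ to $\hat u$, using the sign of this inner product. Each update lowers $\|u-\hat u\|^2$ by at least $1/(32n)-1/(64n)$. There are thus $O(n)$ updates, and we send their points and signs.

The decoder's error is at most $5\epsilon/8+\epsilon/8+\epsilon/8<\epsilon$. The size of the message is $O(d^3\Lambda^4n)$, and $n=O(\Lambda(1+\mathrm{fat}(c\epsilon)))$. □

**6. Lower bounds.** If $|S|=n$ and $k\le n/10$, the number of messages of size at most $k$ that use points of $S$ is at most

$$(8)\qquad 2^{k+1}\sum_{i\le k}\binom ni\le2^{0.57n+1}.$$

PROOF OF THE LOWER BOUND IN THEOREM 2. Let $S$ be a set of $n=\mathrm{fat}(2\epsilon)$ shattered points. Any two of the $2^n$ shattering functions differ by at least $4\epsilon$ somewhere on $S$, so they need different messages. For $n\ge3$, (8) gives $k>n/10$. For $n=1,2$, we have $k\ge1$, since only one message has size zero. □

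PROOF OF THE LOWER BOUND IN THEOREM 1. We use random hypotheses, as in [9]. Let $\beta=4\epsilon$ and $n=\lfloor d/(4\beta^2)\rfloor$. Let $\mathcal H$ consist of $2^d$ independent uniform vectors in $\{-1,+1\}^n$. Its VC-dimension is at most $d$.

Fix a labeling $y$ and give $h$ the weight $W(h)=\prod_i(1+\beta y_ih(i))$. Then

$$\mathrm E[W]=1,\qquad \mathrm E[Wy_ih(i)]=\beta,\qquad \mathrm E[W^2]=(1+\beta^2)^n\le2^{d/2}.$$

By Chebyshev's inequality, the averages over $\mathcal H$ of $W$ and of all the $Wy_ih(i)$ are within $\beta/4$ of their means, except with probability at most $16(n+1)2^{-d/2}/\beta^2$. This is at most $1/2$ when $\epsilon\ge2^{-d/10}$ and $d$ is large. Outside the exceptional event, the weighted average has margin at least $(3\beta/4)/(1+\beta/4)>2\epsilon$ on every example.

So for some choice of $\mathcal H$, at least $2^{n-1}$ labelings are realized with margin $2\epsilon$. They need different messages, and (8) gives $k>n/10$. □

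This last argument uses only signs. It therefore also applies to schemes that are asked to recover only the labels of samples with margin $2\epsilon$.

**7. Discussion.** Theorem 1 says that the apparent complexity of an averaged classifier is not real. However many voters it has, and however large the sample is, its margins can be recovered to small accuracy $\gamma$ from $O(d/\gamma^2)$ examples and bits. For large $d$ and $2^{-cd}\le\gamma\le1/(d\log^42d)$, the worst-case compression size of votes with margin $\gamma$ is $\Theta(d/\gamma^2)$. The optimal sample complexity of learning such votes was already known [13]. What is new is that the same quantity is achieved as a description length.

For a fixed class and very small $\epsilon$, Theorem 2 can give much more. For halfspaces in $\mathbb R^p$, Alon, Gonen, Hazan and Moran [1] showed that $\mathrm{fat}(\epsilon)$ has order $\epsilon^{-2p/(p+1)}$, with constants depending on $p$. Up to logarithms, this is therefore the compression size of averages of halfspaces.

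Corollary 1 bears on the question in [8] about the choice of a prior. On a given sample, the average under any prior and any weighting rule can be imitated by exponential weights over a dictionary, starting from the uniform prior. The logarithm of the size of this dictionary is $O(d\log(2d/\epsilon))$, independently of the sample size.

**8. Future research.** The main open question is whether the term $\tilde O(d^2/\epsilon)$ is needed. It comes from the dictionary, and removing it at constant $\epsilon$ would prove the conjecture of Floyd and Warmuth. We also do not know how much of the factor $d^3\Lambda^5$ in Theorem 2 is necessary. Finally, our encoders are not computationally efficient, and our decoders average over exponentially many hypotheses.

## APPENDIX: PROOF OF LEMMA 3

Fix $J=(U_1,\dots,U_R)$. Let $g=h^{U_i}$ if $(h,U_i)\in A$, and $g=h$ otherwise. Then $\mathrm{dist}(h,g)=D(A,J)$. Write $\chi_x(h,i)=\mathbf 1[g(x)\ne h(x)]$.

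Choose $K\subseteq S$ to maximize $\mathrm{Ent}(g|_K\mid h)-2\kappa|K|$, by a rule that does not depend on the order of $J$. The maximum is nonnegative, so Lemma 2 gives

$$\mathrm{Ent}(g|_K\mid h)\le2\lambda D(A,J).$$

By maximality, $\mathrm{Ent}(g(x)\mid h,g|_K)\le2\kappa$ for every $x\in S$.

For each value of $h$, divide the indices into cells according to $g|_K$. Call $(h,i)$ *rare* if its cell has fewer than $\sqrt R$ members, and *common* otherwise. Since $\mathrm{Ent}(g|_K\mid h)=\mathrm E[\log(R/|\text{cell}|)]$, averaging over $J$ gives

$$\Pr_{J,h,i}[(h,i)\text{ is rare}]\le4\lambda\Delta/\log R .$$

Let $p(h,U)$ be the conditional probability that $(h,1)$ is rare, given $h$ and $U_1=U$. Define

$$A'=\{(h,U)\in A:p(h,U)\le1/8\}.$$

Markov's inequality gives the required bound on the probability of $A\setminus A'$. It remains to bound $D_r(A')$, where $r=R/2$.

We first show that the common pairs behave alike on the two halves of $J$. The binary entropy of $t$ is at least $2\min\{t,1-t\}$. Hence each $\chi_x$ agrees, outside probability $\kappa$, with a $\{0,1\}$-valued function that is constant on cells. For any signs $\sigma_1,\dots,\sigma_R$, it follows that

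$$\max_{x\in S}\frac1R\sum_i\sigma_i\,\mathrm E_h\bigl[\chi_x(h,i)\mathbf 1[(h,i)\text{ is common}]\bigr]\le\kappa+\frac1R\,\mathrm E_h\sum_{I}\Bigl|\sum_{i\in I}\sigma_i\Bigr|,$$

where $I$ ranges over the cells with at least $\sqrt R$ members.

Let $\sigma$ be uniform among the sign vectors with sum zero. Its coordinates are negatively correlated, so

$$\mathrm E\Bigl|\sum_{i\in I}\sigma_i\Bigr|\le\sqrt{|I|}\le|I|R^{-1/4}\le\kappa|I|.$$

The maximum above therefore has expectation at most $2\kappa$. Because $J$ is exchangeable, its expectation over $J$ is also at most $2\kappa$ when $\sigma_i=+1$ for $i\le r$ and $\sigma_i=-1$ for $i>r$.

Now draw a longer sequence $J'=(U'_1,\dots,U'_{br})\sim Q^{br}$. Let $x^*$ attain $D(A',J')$, chosen by a rule that does not depend on the order of $J'$. Define the event

$$\mathcal E=\{(h,U'_1)\in A',\ e_{x^*}(h,U'_1)=1\}.$$

By symmetry, $\Pr[\mathcal E]=D_{br}(A')$.

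Form $J$ from $U'_1,\dots,U'_r$ followed by $r$ fresh draws from $Q$, and evaluate the signed sum at $x^*$. Each of the first $r$ terms has expectation at least $\Pr[\mathcal E,\ (h,1)\text{ is common}]$. The fresh draws are independent of $x^*$, so by (3) each of the last $r$ terms has expectation at least $-\kappa$. Therefore

$$(9)\qquad \Pr[\mathcal E,\ (h,1)\text{ is common}]\le5\kappa .$$

To handle the rare pairs, condition on $(h,U'_1)=\omega\in A'$. The values of $\omega$ with $\Pr[\mathcal E\mid\omega]\le\kappa$ contribute at most $\kappa$ to $\Pr[\mathcal E]$.

For any other $\omega$, condition also on $\mathcal E$. The law of $(U'_2,\dots,U'_{br})$ is then exchangeable, and its relative entropy with respect to $Q^{br-1}$ is at most $\ln(1/\kappa)$. This sequence contains $b$ disjoint blocks of length $r-1$, and relative entropy with respect to a product measure is superadditive. So the first block has relative entropy at most $\ln(1/\kappa)/b\le1/4$. The same bound holds for $(U_2,\dots,U_R)$, since the fresh draws are unaffected by the conditioning. By Pinsker's inequality,

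$$\Pr[(h,1)\text{ is rare}\mid\omega,\mathcal E]\le p(\omega)+\sqrt{1/8}\le1/2 .$$

Together with (9), this gives $\Pr[\mathcal E]\le5\kappa+\kappa+\Pr[\mathcal E]/2$. Thus $D_{br}(A')\le12\kappa$, and

$$D_r(A')\le b\,D_{br}(A')\le12b\kappa=\Delta .\qquad\square$$
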